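\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\G}{\mathtt{G}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bth}{\boldsymbol{\theta}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ch}{ch}

\title{\bf Triple Hodge integrals and the deformed Kontsevich model:\\
a proof by change of variables}
\author{Claude}
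\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Alexandrov's theorem that the generating function of the triple Hodge integrals with the Calabi--Yau condition is, up to a shift of times and a constant factor, the tau-function of a deformed Kontsevich model. We write this tau-function as a finite-dimensional residue and make one change of variables in it. The outcome is Mumford's formula for the Hodge integrals. The proof uses no Kac--Schwarz operators, no Virasoro group and no topological recursion.
\end{abstract}

{\small \bf MSC 2020 Primary: 37K10, 14N35; Secondary: 14H10, 81T32.}

\tableofcontents

\section{Introduction}

The Kontsevich matrix integral computes the intersection numbers of $\psi$-classes on the moduli spaces of curves. Alexandrov \cite{A2} found a two-parameter deformation of its potential which computes the triple Hodge integrals subject to the Calabi--Yau condition. His proof combines a theory of Kac--Schwarz operators, built in \cite{A2}, with the main theorem of a second paper \cite{A1}.

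The goal of this paper is to prove the same theorem directly. We quote two results about moduli spaces: Kontsevich's theorem, which is the undeformed case, and Mumford's formula for the Chern character of the Hodge bundle. The original proof uses both as well. No result of \cite{A1,A2} is assumed, and the KP integrability of the Hodge integrals comes out as a consequence.

\subsection{Deformed Kontsevich model}\label{s:model}

Let $a$ and $b$ be parameters, and put
\begin{equation}\label{xyV}
x(z)=\int_0^z\frac{\eta\,d\eta}{(1+a\eta)(1+b\eta)},\qquad
y(z)=\int_0^z\frac{dx(\eta)}{\eta},\qquad
V(z)=\int_0^z x(\eta)\,d\eta .
\end{equation}
The generalized Kontsevich model with potential $V$ is labeled by $U=V''/\hbar$. Integration over the angular variables reduces it to a determinant of the integrals
\begin{equation}\label{Phi}
\Phi^U_k(z)=\sqrt{\frac{x'(z)}{2\pi\hbar}}\;e^{(V(z)-zx(z))/\hbar}
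\int\varphi^{k-1}e^{(\varphi x(z)-V(\varphi))/\hbar}\,d\varphi,\qquad k\ge1 .
\end{equation}
They are understood as the series in $\hbar$ given by Laplace's method at the critical point $\varphi=z$, with coefficients expanded in $a$ and $b$. Thus $\Phi^U_k\in\C[z,z^{-1}][[a,b,\hbar]]$ and $\Phi_k^U\equiv z^{k-1}\bmod\hbar$.

Let $\W_U$ be the closed $\C[[a,b,\hbar]]$-linear span of these series. Taking the part with non-negative powers of $z$ maps $\W_U$ bijectively onto $\C[z][[a,b,\hbar]]$, because it sends $\Phi^U_k$ to $z^{k-1}+O(\hbar)$. So $\W_U$ is a point of the big cell of the Sato Grassmannian. It has a unique \emph{canonical basis} $\Psi_k=z^{k-1}+O(z^{-1})$, $k\geq 1$.

\begin{definition}\label{deftau}
The tau-function $\tau_U(\bt)$ is the series in $\bt=(t_1,t_2,\dots)$ such that, for all $N$,
\begin{equation}\label{miwa}
\tau_U(\bt)\Big|_{t_k=\frac1k\sum_{j=1}^N z_j^{-k}}
=\frac{\det_{i,j=1}^N\Psi_i(z_j)}{\Delta(z)},\qquad
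\Delta(z)=\prod_{i<j}(z_j-z_i).
\end{equation}
\end{definition}

Any basis of $\W_U$ of the form $z^{k-1}(1+O(z^{-1}))$ gives the same determinants. Hence this is the KP tau-function $\tau_U$ of \cite{A2}, normalized by $\tau_U(\mathbf 0)=1$. For $a=b=0$ we write $\Phi^0_k$, $\Psi^0_k$ and $\W_0$; this is the Kontsevich model, $V=z^3/6$.

\subsection{Hodge integrals}

Put
\begin{equation}
p=a(a-b),\qquad q=ab,\qquad r=b(a-b),
\end{equation}
so that $a=\sqrt{p+q}$, $b=q/\sqrt{p+q}$ and $r=pq/(p+q)$. The last relation is the Calabi--Yau condition. Let $\Lambda_g(s)=\sum_i s^i c_i(\mathbb E)$, where $\mathbb E$ is the Hodge bundle on $\overline{\mathcal M}_{g,n}$. The generating function of the triple Hodge integrals is
\begin{equation}\label{Z}
Z_{q,p}(\bT)=\exp\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}
\int_{\overline{\mathcal M}_{g,n}}\Lambda_g(-p)\Lambda_g(-q)\Lambda_g(r)
\prod_{i=1}^n\sum_{k\ge0}T_k\psi_i^k .
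\end{equation}
Define linear functions of $\bt$ recursively by
\begin{equation}\label{T}
\begin{gathered}
T^{q,p}_0(\bt)=t_1,\qquad T^{q,p}_k(\bt)=T^{q,p}_{k-1}(\bt'),\\
t'_m=ab\,m\,t_m+(a+b)(m+1)\,t_{m+1}+(m+2)\,t_{m+2},
\end{gathered}
\end{equation}
and set $\tau_{q,p}(\bt)=Z_{q,p}(\bT^{q,p}(\bt))$. Finally, let
\begin{equation}\label{vt}
\sum_{k\ge4}\tilde v_kz^k=\int_0^z\bigl(\eta-y(\eta)\bigr)\,dx(\eta).
\end{equation}

\begin{theorem}[Alexandrov {\cite[Theorem 3]{A2}}]\label{main}
There is a series $\tilde C\in1+\hbar\,\C[a,b][[\hbar]]$ such that
\begin{equation}\label{maineq}
\tau_{q,p}(\bt)=\tilde C\,\exp\Bigl(\frac1\hbar\sum_{k\ge4}\tilde v_k\frac{\p}{\p t_k}\Bigr)\cdot\tau_U(\bt).
\end{equation}
\end{theorem}

Both sides lie in $\C[a,b,\bt][[\hbar]]$, see Section \ref{s:small}. The theorem therefore holds for all complex $p,q$ with $p+q\ne0$, including $p=0$ and $q=0$. Since a shift of times preserves the KP hierarchy, it also shows that $\tau_{q,p}$ is a tau-function. The factor $1/\hbar$ is omitted from the statement in the preprint \cite{A2}, but it is present in the two formulas from which the statement is derived there.

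\subsection{Earlier work and the idea of the proof}

For linear Hodge integrals, KP integrability is due to Kazarian \cite{Kaz}, and the relation to the Kontsevich model was established in \cite{A0,LW}. In the triple case Alexandrov writes each of $\tau_U$ and $\tau_{q,p}$ as an element of the Heisenberg--Virasoro group applied to the Kontsevich--Witten tau-function. For $\tau_U$ he shows that a pair of Kac--Schwarz operators determines $\W_U$, which rests on Sato's theorem and on the construction of a canonical pair of such operators \cite{A2}. For $\tau_{q,p}$ he factorizes a Givental operator and a Virasoro operator and matches the factors \cite{A1}.

Kramer \cite{Kr} later derived the integrability of $\tau_{q,p}$ from the Mari\~no--Vafa formula. Another route passes through topological recursion. The recursion is related to Hodge integrals in \cite{Ey}, and to the KP hierarchy and Gaussian integrals of the type \eqref{Phi} in \cite{xy,rat}. Guo, Ji, Yang and Zhang \cite{GJYZ} identify it with the deformed models of \cite{A2} by means of a reduced KP hierarchy and the string equation.

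Our proof has three steps.
\begin{enumerate}
\item To any order in the deformation, \eqref{Phi} is an Airy integral with a polynomial inserted. So $\W_U$ is obtained from $\W_0$ by the substitution $\zeta=\sqrt{2x(z)}$ and a prefactor.
\item To any order in $\hbar$, the tau-function is an $N$-fold residue containing a Vandermonde determinant. The substitution can be made under the residue sign.
\item The resulting expression coincides with Mumford's formula. The reason is that $\p_xz^{-1}$ is a cubic polynomial in $z^{-1}$.
\end{enumerate}
The first two steps replace both the Kac--Schwarz theory and the Virasoro group, and they are the source of the simplification.

Several ingredients are borrowed. The comparison with the Kontsevich model through the coordinate $\zeta$, and the operator $\G$ below, come from \cite{A1,A2}; for polynomial potentials the idea goes back to \cite{KMMM}. Lemma \ref{l:res} is a form of the Segal--Wilson determinant \cite{SW}. The Grunsky kernel produced by a change of variables in a Vandermonde determinant is familiar from Coulomb gases, see \cite{Jo}, and it occurs in \cite{A1} as the quadratic part of a Virasoro operator. Lemma \ref{l:giv} is due to Givental \cite{Giv}. The Laplace transforms in Lemma \ref{l:lap}, including the beta integral, are versions of computations in \cite{Ey,DOSS,A1}. We prove all of these in the form we need. The other subjects of \cite{A2}, namely the canonical Kac--Schwarz pair and the potentials of higher degree, are not treated here.

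\subsection{Organization of the paper}

Section \ref{s:res} contains the residue formula. In Section \ref{s:GKM} we apply it to the deformed model. In Section \ref{s:hodge} we compare the result with the Hodge integrals and prove Theorem \ref{main}.

\subsection*{Notation}

A dot denotes the action of an operator. For a series $h(w)=\sum h_kw^k$ and a sequence of variables $\mathbf s$ we write $h[\mathbf s]=\sum h_ks_k$. Likewise $h[\mathbf s]=\sum h_{kl}s_ks_l$ for a series $h(w_1,w_2)=\sum h_{kl}w_1^kw_2^l$.

\section{Tau-functions and residues}\label{s:res}

In this section we arrange for $\hbar$ to be the only small parameter, and then express a tau-function as a residue.

\subsection{Small parameters}\label{s:small}

Assign the degrees $\deg a=\deg b=1$, $\deg z=-1$, $\deg\hbar=-3$ and $\deg t_k=k$. Then $\Phi_k^U$ and $\Psi_k$ are homogeneous of degree $1-k$, so $\tau_U$ has degree $0$. The coefficient $\tilde v_k$ is a homogeneous polynomial in $a,b$ of degree $k-3$. Hence the operator $\hbar^{-1}\sum_{k\geq4}\tilde v_k\,\p/\p t_k$ preserves the total degree and raises the degree in $a,b$, and its exponential is well defined on $\tau_U$. A series of degree $0$ in $a,b,\bt,\hbar^{\pm1}$ belongs to $\C[a,b,\bt][[\hbar]]$. The function $\tau_{q,p}$ belongs to this ring too, since each power of $\hbar$ in \eqref{Z} involves finitely many non-zero integrals.

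It is enough to prove \eqref{maineq} after the substitution
\begin{equation}\label{resc}
a=\hbar^2\alpha,\qquad b=\hbar^2\beta,
\end{equation}
which is injective on formal series. From now on we work over $K=\C[\alpha,\beta][[\hbar]]$, and put
\[
H=\C[\alpha,\beta][z,z^{-1}][[\hbar]],\qquad H_+=\C[\alpha,\beta][z][[\hbar]].
\]
By a \emph{point} we mean the closed $K$-span $\W\subset H$ of a sequence $\Phi_k\equiv z^{k-1}\bmod\hbar$, $k\ge1$. As in Section \ref{s:model}, a point projects bijectively onto $H_+$, has a canonical basis $\Psi_k$, and has a tau-function $\tau_\W$ given by \eqref{miwa}. The substitution \eqref{resc} takes the canonical basis of $\W_U$ to the canonical basis, so it is compatible with Definition \ref{deftau}.

\subsection{Residue formula}

For a power series $F$ in variables $\bs=(\sigma_1,\sigma_2,\dots)$ put
\begin{equation}\label{av}
\langle F\rangle_\W=F\Bigl(\frac{\p}{\p t_1},\frac{\p}{\p t_2},\dots\Bigr)\cdot\tau_\W\Big|_{\bt=\mathbf0}.
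\end{equation}
This makes sense if $\tau_\W$ is a polynomial modulo each power of $\hbar$, as it is for $\W_U$ and $\W_0$. We extend \eqref{av} linearly to series $F$ whose coefficients depend on other formal variables. In this notation Taylor's formula reads
\begin{equation}\label{taylor}
\tau_\W(\bt)=\bigl\langle e^{\sum t_k\sigma_k}\bigr\rangle_\W .
\end{equation}

\begin{lemma}\label{l:res}
Let $\W$ be a point, and suppose that $z^NH_+\subset\W+\hbar^mH$. Let $\Phi_1,\dots,\Phi_N$ be any elements of $\W$ with $\Phi_k\equiv z^{k-1}\bmod\hbar$. Then there is $c\in1+\hbar K$ such that, for all $F$,
\begin{equation}\label{reseq}
\frac1{N!}\,\res_{z_1=0}\cdots\res_{z_N=0}\;F\;\Delta(z^{-1})\,\det_{i,j=1}^N\Phi_i(z_j)\prod_{j=1}^N\frac{dz_j}{z_j}
\equiv c\,\langle F\rangle_\W \mod\hbar^m ,
\end{equation}
where on the left $\sigma_k=z_1^k+\dots+z_N^k$.
\end{lemma}

\begin{proof}
We compute modulo $\hbar^m$. By hypothesis $\Psi_l=z^{l-1}$ for $l>N$. Write $\Phi_i=\sum_lM_{il}\Psi_l$. The terms with $l>N$ do not contribute to the residue, since $\Delta(z^{-1})$ has degree $N-1$ in each $z_j^{-1}$. So we may replace $\Phi_i$ by $\Psi_i$, at the cost of the factor $c=\det_{i,l=1}^NM_{il}$.

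The Cauchy--Binet formula applied to \eqref{miwa} gives the expansion in Schur functions
\[
\tau_\W=\sum_\mu\tau_\mu s_\mu,\qquad
\tau_\mu=\det_{i,l=1}^{\ell(\mu)}\bigl([z^{\,l-1-\mu_l}]\Psi_i\bigr),
\]
where $\ell(\mu)$ is the length of the partition $\mu$. If $\ell(\mu)>N$, the last row of this determinant vanishes, so $\tau_\mu=0$. Also
$\det\Psi_i(z_j)=\Delta(z)\sum_{\ell(\mu)\le N}\tau_\mu s_\mu(z^{-1})$.

By linearity we may take $F=s_\nu$, written in the power sums $\sigma_k$. Schur functions are orthonormal for the pairing used in \eqref{av}, so $\langle s_\nu\rangle_\W=\tau_\nu$. Those of length at most $N$ are also orthonormal for the constant term pairing with weight $\Delta(z)\Delta(z^{-1})/N!$, and the others vanish in $N$ variables. So the left side of \eqref{reseq} equals $c\,\tau_\nu$ as well.
\end{proof}

\section{Deformed Kontsevich model}\label{s:GKM}

In this section we express $\tau_U$ through the undeformed average $\langle\,\cdot\,\rangle_0:=\langle\,\cdot\,\rangle_{\W_0}$.

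\subsection{Basis vectors}

Let
\begin{equation}\label{fg}
\begin{gathered}
\zeta=f(z)=\sqrt{2x(z)}=z+O(z^2),\\
g(z)=\frac1\hbar\int_0^z\bigl(f(\eta)-\eta\bigr)\,dx(\eta)=\frac1\hbar\Bigl(\frac{\zeta^3}3+V(z)-zx(z)\Bigr).
\end{gathered}
\end{equation}
By \eqref{resc} we have $f\in z+\hbar^2z^2H_+$ and $g\in\hbar zH_+$. Therefore
\begin{equation}
(\G\cdot\Phi)(z)=e^{g(z)}\sqrt{f'(z)}\;\Phi(f(z))
\end{equation}
is a $K$-linear automorphism of $H$. It is the identity modulo $\hbar$, and it maps each $z^NH_+$ onto itself.

\begin{lemma}\label{l:airy}
$\W_U=\G\cdot\W_0$.
\end{lemma}

\begin{proof}
Since $V(\varphi)=\varphi^3/6+O(\hbar^2)$, we can write
\[
e^{(\varphi^3/6-V(\varphi))/\hbar}=\sum_{l\ge0}e_l\varphi^l,\qquad e_l\in K,
\]
and the sum is finite modulo each power of $\hbar$. The integrand of \eqref{Phi} becomes
\[
\sum_le_l\,\varphi^{k+l-1}e^{(\varphi\zeta^2/2-\varphi^3/6)/\hbar},
\]
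a combination of the integrands of $\Phi^0_{k+l}(\zeta)$. The prefactors of $\Phi_k^U(z)$ and $\Phi^0_{k+l}(\zeta)$ have the ratio $e^g\sqrt{x'/\zeta}=e^g\sqrt{f'}$. Hence
\begin{equation}\label{airy}
\Phi^U_k=\G\cdot\sum_{l\ge0}e_l\,\Phi^0_{k+l}.
\end{equation}

To justify this computation, fix real $\alpha,\beta$ and $z>0$, integrate over $[z/2,2z]$, and let $\hbar\to+0$. Both phases are strictly concave on this interval, with interior maxima at $z$ and $\zeta$ respectively. Laplace's method applies uniformly for $(a,b)$ near $0$, and the expansion $\sum e_l\varphi^l$ is uniform in $\varphi$. So the two sides of \eqref{airy} are asymptotic expansions of the same function of $\hbar$. Their coefficients are polynomials in $\alpha,\beta,z^{\pm1}$, and therefore agree identically.

Thus $\W_U\subset\G\cdot\W_0$. Both are points, so both project bijectively onto $H_+$, and they are equal.
\end{proof}

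\subsection{Change of variables}

Put $\xi(\bt,z)=\sum_{k\ge1}t_kz^k$ and, with $\zeta_j=f(z_j)$,
\begin{equation}\label{v}
v(z_1,z_2)=\log\frac{z_1^{-1}-z_2^{-1}}{\zeta_1^{-1}-\zeta_2^{-1}}
=\log\Bigl(\frac{z_1-z_2}{\zeta_1-\zeta_2}\,\frac{\zeta_1\zeta_2}{z_1z_2}\Bigr).
\end{equation}
This is a symmetric power series in $\zeta_1,\zeta_2$ that vanishes at $\zeta_2=0$. In the brackets below, $\xi$, $g$ and $v$ are regarded as series in the variables $\zeta$.

\begin{proposition}\label{p:U}
There is $C\in1+\hbar K$ such that
\begin{equation}\label{Ueq}
\tau_U(\bt)=C\,\Bigl\langle\exp\Bigl((\xi+g)[\bs]+\tfrac12v[\bs]\Bigr)\Bigr\rangle_0 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $m$ and let $N=3m$. By homogeneity $\Psi_k^0\in z^{k-1}\C[[\hbar z^{-3}]]$. As $\Psi_k^0-z^{k-1}$ contains only negative powers of $z$, it is divisible by $\hbar^m$ for $k>N$. So $z^NH_+\subset\W_0+\hbar^mH$. Applying $\G$, we get the same inclusion for $\W_U$.

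Use Lemma \ref{l:res} for $\W_U$ with $\Phi_i=\G\cdot\Phi_i^0$. By \eqref{taylor}, modulo $\hbar^m$ and up to a factor in $1+\hbar K$, the function $\tau_U(\bt)$ equals
\[
\frac1{N!}\,\res\;e^{\sum_j(\xi(\bt,z_j)+g(z_j))}\,\det\Phi^0_i(\zeta_j)\;
\Delta(z^{-1})\prod_j\frac{\sqrt{f'(z_j)}\,dz_j}{z_j}.
\]
Now take the $\zeta_j$ as the variables of the residue. From \eqref{v} we have $e^{v(z,z)/2}=\zeta/(z\sqrt{f'(z)})$, and so
\[
\Delta(z^{-1})\prod_j\frac{\sqrt{f'(z_j)}\,dz_j}{z_j}
=e^{\frac12\sum_{i,j}v(z_i,z_j)}\;\Delta(\zeta^{-1})\prod_j\frac{d\zeta_j}{\zeta_j}.
\]
We obtain the left side of \eqref{reseq} for $\W_0$, in the variables $\zeta_j$, with $F=\exp((\xi+g)[\bs]+\frac12v[\bs])$. Lemma \ref{l:res} gives \eqref{Ueq} modulo $\hbar^m$. The constant is determined by $\tau_U(\mathbf0)=1$, so it can be chosen independently of $m$.
\end{proof}

\section{Deformed model and Hodge integrals}\label{s:hodge}

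In this section we write $Z_{q,p}$ in the form \eqref{Ueq} and compare the two exponents.

\subsection{Kontsevich's theorem and Mumford's formula}

For variables $\mathbf s=(s_1,s_2,\dots)$, let $Z(\bT;\mathbf s)$ be the series \eqref{Z} with the product of the three Hodge classes replaced by $\exp\sum_{l\ge1}s_l\ch_{2l-1}(\mathbb E)$. Let $B_{2l}$ be the Bernoulli numbers. The two results we quote are the following.

\begin{theorem*}[Kontsevich \cite{Ko}, see also \cite{IZ}]
The tau-function of $\W_0$ equals $Z(\bT;\mathbf0)$ at $T_k=(2k+1)!!\,t_{2k+1}$.
\end{theorem*}

\begin{theorem*}[Mumford \cite{Mu}, in the form of Faber and Pandharipande \cite{FP}]
For $l\geq1$ we have $\ch_{2l}(\mathbb E)=0$ and $\p Z/\p s_l=-\frac{B_{2l}}{(2l)!}\,\widehat D_l\cdot Z$, where
\begin{equation}
\widehat D_l=\sum_{i\ge0}\Bigl(T_i-\frac{\delta_{i,1}}\hbar\Bigr)\frac{\p}{\p T_{i+2l-1}}
-\frac12\sum_{i+j=2l-2}(-1)^i\frac{\p^2}{\p T_i\,\p T_j}.
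\end{equation}
\end{theorem*}

Put $\theta_k=\sigma_{2k+1}/(2k+1)!!$ for $k\ge0$. Kontsevich's theorem says that, inside $\langle\,\cdot\,\rangle_0$, the variables $\sigma_{2k}$ may be set to zero and $\theta_k$ acts as $\p/\p T_k$ on $Z(\bT;\mathbf 0)$. Define
\begin{equation}\label{R}
R(u)=\exp\sum_{l\ge1}c_lu^{2l-1},\qquad
c_l=\frac{B_{2l}}{2l(2l-1)}\bigl(p^{2l-1}+q^{2l-1}-r^{2l-1}\bigr),
\end{equation}
and
\begin{equation}\label{AE}
A(u)=R(u)\sum_{k\ge0}T_ku^k+\frac{u\,(1-R(u))}\hbar,\qquad
E(u_1,u_2)=\frac{1-R(u_1)R(u_2)}{u_1+u_2}.
\end{equation}

\begin{lemma}[Givental \cite{Giv}]\label{l:giv}
$Z_{q,p}(\bT)=\bigl\langle\exp\bigl(A[\bth]+\tfrac12E[\bth]\bigr)\bigr\rangle_0$.
\end{lemma}

\begin{proof}
Replace $\Lambda_g(-p)\Lambda_g(-q)\Lambda_g(r)$ by its $\epsilon$-th power, and $R$ by $R^\epsilon$. At $\epsilon=0$ both sides equal $Z(\bT;\mathbf0)$. Since $\Lambda_g(s)=\exp\sum_l(2l-2)!\,s^{2l-1}\ch_{2l-1}(\mathbb E)$, Mumford's formula shows that the left side satisfies
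\begin{equation}\label{flow}
\frac{\p Z}{\p\epsilon}=\sum_{l\ge1}c_l\,\widehat D_l\cdot Z .
\end{equation}
On the right side, $\p/\p T_i$ inserts the factor $(u^iR^\epsilon)[\bth]$ into the average, while
\begin{align*}
\frac{\p A}{\p\epsilon}&=\sum_lc_l\sum_i\Bigl(T_i-\frac{\delta_{i,1}}\hbar\Bigr)u^{i+2l-1}R(u)^\epsilon,\\
\frac{\p E}{\p\epsilon}&=-\sum_lc_l\sum_{i+j=2l-2}(-1)^i\,u_1^iR(u_1)^\epsilon\,u_2^jR(u_2)^\epsilon .
\end{align*}
So the right side satisfies \eqref{flow} too. As $c_l=O(\hbar^{8l-4})$, this equation determines its solution order by order in $\hbar$. Now put $\epsilon=1$.
\end{proof}

\subsection{Laplace transform}

On series in $\zeta$ with at most a simple pole, define a linear map $\Lap$ by
\begin{equation}
\Lap\cdot\zeta^{2k}=0,\qquad\Lap\cdot\zeta^{2k+1}=(2k+1)!!\,u^k,
\end{equation}
with $(-1)!!=1$. Let $\Lap_1\Lap_2$ be the same map applied in each of two variables. By the above, inside $\langle\,\cdot\,\rangle_0$ we may make the replacements
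\begin{equation}\label{repl}
h[\bs]\mapsto(\Lap\cdot h)[\bth],\qquad v[\bs]\mapsto(\Lap_1\Lap_2\cdot v)[\bth]
\end{equation}
for any power series $h$ without constant term. Since $\p_x=\zeta^{-1}\p_\zeta$, every power series $h$ satisfies
\begin{equation}\label{parts}
\Lap\cdot h=u\,\Lap\cdot\p_xh .
\end{equation}

\begin{lemma}\label{l:lap}
We have
\begin{align}
\Lap\cdot y&=R(u),\label{L1}\\
\Lap\cdot\xi(\bt,z)&=R(u)\sum_{k\ge0}T_k^{q,p}(\bt)\,u^k,\label{L2}\\
\Lap_1\Lap_2\cdot v&=E(u_1,u_2).\label{L3}
\end{align}
\end{lemma}

\begin{proof}
The coefficients of both sides of \eqref{L1} are polynomials in $a,b$, so we may take real $a>b>0$. By the formula for Gaussian moments, $\Lap\cdot y$ is the asymptotic expansion at $u\to+0$ of
\[
I(u)=\frac1{\sqrt{2\pi u}}\int_{-1/a}^{\infty}e^{-x(z)/u}\,dy(z),\qquad
x=\frac{\log(1+bz)}r-\frac{\log(1+az)}p .
\]
Put $\mu=1/(pu)$ and $\nu=1/(qu)$, so that $\mu+\nu=1/(ru)$. In the variable $\omega=\frac{b(1+az)}{a(1+bz)}\in(0,1)$,
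\[
e^{-x/u}=\frac{(\mu+\nu)^{\mu+\nu}}{\mu^\mu\nu^\nu}\,\omega^\mu(1-\omega)^\nu,\qquad
dy=\frac{d\omega}{(a-b)\,\omega}.
\]
Hence $I(u)$ is a beta integral. Using $\nu/(\mu+\nu)=(a-b)/a$ and $a^2u=(\mu+\nu)/(\mu\nu)$, we find
\[
I(u)=\frac{\Gamma^*(\mu)\,\Gamma^*(\nu)}{\Gamma^*(\mu+\nu)},\qquad
\Gamma^*(\mu):=\frac{\Gamma(\mu)}{\sqrt{2\pi}\,\mu^{\mu-1/2}e^{-\mu}} .
\]
Stirling's series $\log\Gamma^*(\mu)\sim\sum_l\frac{B_{2l}}{2l(2l-1)}\mu^{1-2l}$ gives \eqref{L1}. Since $\p_xy=z^{-1}$, it follows from \eqref{parts} that
\begin{equation}\label{L4}
\Lap\cdot z^{-1}=R(u)/u .
\end{equation}

Next, $\p_x=(z^{-1}+a+b+abz)\,\p_z$, so
\[
\p_x\xi(\bt,z)=t_1z^{-1}+\mathrm{const}+\xi(\bt',z)
\]
with $\bt'$ as in \eqref{T}. Thus $\Lap\cdot\xi(\bt,z)=t_1R(u)+u\,\Lap\cdot\xi(\bt',z)$. Iterating this gives \eqref{L2}.

Finally, $\p_xz^{-1}=-z^{-3}-(a+b)z^{-2}-ab\,z^{-1}$ and $\p_x\zeta^{-1}=-\zeta^{-3}$. Differentiating the first expression in \eqref{v}, we get
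\[
(\p_{x_1}+\p_{x_2})\,v=\frac1{\zeta_1\zeta_2}-\frac1{z_1z_2}+h(z_1)+h(z_2),\qquad
h=\frac1{\zeta^2}-\frac1{z^2}-\frac{a+b}z-\frac{ab}2 .
\]
The map $\Lap_1\Lap_2$ kills the last two terms, because $\Lap\cdot1=0$. By \eqref{parts} and \eqref{L4},
\[
\Bigl(\frac1{u_1}+\frac1{u_2}\Bigr)\Lap_1\Lap_2\cdot v=\frac{1-R(u_1)R(u_2)}{u_1u_2},
\]
which is \eqref{L3}.
\end{proof}

\subsection{Comparison of the two formulas}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Make the shift $t_k\mapsto t_k+\tilde v_k/\hbar$ in \eqref{Ueq}. By \eqref{vt} and \eqref{fg}, its effect is to replace $g$ by
\[
\tilde g=\frac1\hbar\int_0^z\bigl(f(\eta)-y(\eta)\bigr)\,dx(\eta).
\]
By \eqref{parts} and \eqref{L1} we have $\Lap\cdot\tilde g=\hbar^{-1}u\,\Lap\cdot(\zeta-y)=\hbar^{-1}u\,(1-R(u))$. Together with \eqref{L2}, this says that $\Lap\cdot(\xi+\tilde g)$ is the series $A(u)$ at $\bT=\bT^{q,p}(\bt)$. Now \eqref{repl}, \eqref{L3} and Lemma \ref{l:giv} give
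\[
\tau_U(\bt+\tilde{\mathbf v}/\hbar)
=C\,\bigl\langle\exp\bigl(A[\bth]+\tfrac12E[\bth]\bigr)\bigr\rangle_0\Big|_{\bT=\bT^{q,p}(\bt)}
=C\,\tau_{q,p}(\bt).
\]
This is \eqref{maineq} with $\tilde C=C^{-1}$. Setting $\bt=\mathbf0$ shows that $\tilde C\in1+\hbar\,\C[a,b][[\hbar]]$.
\end{proof}

\begin{remark}
The shift has a simple form in the variables $\bT$. From $\p_xz=z^{-1}+a+b+qz$ we get $\Lap\cdot z=R/(1-qu)$. So $\Lap$ takes the series \eqref{vt} to $R\,qu^2/(1-qu)$. By \eqref{L2}, the value $T_k^{q,p}(\tilde{\mathbf v})$ is $0$ for $k=0,1$ and $q^{k-1}$ for $k\ge2$. Since $\tau_U(\mathbf 0)=1$, the constant in Theorem \ref{main} is
\[
\tilde C=Z_{q,p}\bigl(0,0,-q/\hbar,-q^2/\hbar,\dots\bigr).
\]
For $b=0$ the shift of $\bT$ vanishes, and $\tilde C=1$ because $3g-3>g$ for $g\ge2$. Hence $\tau_{0,p}=\tau_U$, which is the description of the linear Hodge integrals in \cite[Theorem 4]{A2}.
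\end{remark}

\end{document}
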